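\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\match}{match}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\unif}{unif}
\DeclareMathOperator{\val}{val}

\title{Long multiple twins in permutations and ordered matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A permutation has \emph{$r$-twins of length $k$} if some pattern of length $k$ occurs in it $r$ times, on disjoint sets of positions. Twins in ordered matchings are defined likewise. Dudek, Grytczuk, and Ruci\'nski showed that the longest $r$-twins guaranteed in a permutation, or in an ordered matching, of size $n$ have length between $n^{1/2+2^{-\Theta(r)}}$ and $n^{1/2+\Theta(1/r)}$, and conjectured that their upper bound is tight.

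We prove that the gain over the Erd\H{o}s--Szekeres exponent $1/2$ is polynomial in $1/r$. More precisely, there is an absolute constant $C$ such that, for every $r\ge2$ and all large $n$, every permutation and every ordered matching of size $n$ contains $r$-twins of length $n^{1/2+r^{-C}}$. The proof combines linear programming duality with an entropy argument running over many scales.
\end{abstract}

\section{Introduction}

\subsection{Background}

Two sequences $(a_1,\dots,a_k)$ and $(b_1,\dots,b_k)$, each with distinct entries, are \emph{order-isomorphic} if $a_i<a_j$ holds exactly when $b_i<b_j$. For $r\ge2$, a collection of $r$ disjoint and mutually order-isomorphic subsequences of a permutation is called \emph{$r$-twins}, and the common length of these subsequences is the \emph{length} of the twins. Let $t_r^{\perm}(n)$ be the largest length of $r$-twins that can be found in every permutation of $[n]$.

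An \emph{ordered matching of size $n$} is a partition of a linearly ordered set into $n$ pairs, called edges. Here $r$-twins are $r$ disjoint sub-matchings, any two of which are related by an order-preserving isomorphism, and $t_r^{\match}(n)$ is defined accordingly. Matchings in which all left ends precede all right ends encode permutations, and twins correspond under this encoding. Hence $t_r^{\match}(n)\le t_r^{\perm}(n)$.

By cutting a longest monotone subsequence into $r$ parts, one gets $t_r^{\perm}(n)\ge\lfloor\sqrt n/r\rfloor$ from the theorem of Erd\H{o}s and Szekeres \cite{ES}. The question is how far above $1/2$ the true exponent lies. For $r=2$ it was raised by Gawron \cite{Gawron}, who proved the upper bound $O(n^{2/3})$, while Bukh and Rudenko \cite{BR} proved the lower bound $\Omega(n^{3/5})$. Dudek, Grytczuk, and Ruci\'nski extended both estimates to all $r$, and then carried them over to matchings.

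\begin{theorem}[\cite{DGRmult,DGRmatch}]\label{old}
Let $r\ge2$ and $R=\binom{2r-1}{r}$. Both $t_r^{\perm}(n)$ and $t_r^{\match}(n)$ are
\[
\Omega\left(n^{\frac12+\frac1{4R-2}}\right)\qquad\text{and}\qquad O\left(n^{\frac12+\frac1{4r-2}}\right).
\]
\end{theorem}

They also showed that the upper bound is the order of magnitude for random permutations and random matchings, and conjectured that it is the order of magnitude in the worst case.

The two gains over $1/2$ in Theorem \ref{old} are exponentially far apart. The number $R$ comes from a lemma of Bukh and Zhou \cite{BZ}, which extends one of Beame and Huynh-Ngoc \cite{BH}: among any $2r-1$ permutations of $m$ letters, some $r$ have a common subsequence of length $m^{1/R}$. An exponential loss is unavoidable there, even if $2r-1$ is replaced by any fixed number $K$. To see it, take as letters the vectors with $2^K$ coordinates, indexed by the subsets of $[K]$. Let the $j$th permutation be the lexicographic order in which the coordinates indexed by sets containing $j$ are reversed. Any $r$ of these orders agree on a $2^{1-r}$ fraction of the coordinates, so their longest common subsequence has length $m^{2^{1-r}}$.

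\subsection{Results and organization}

We show that for twins there is no exponential loss.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $r\ge2$ and all $n\ge n_0(r)$,
\[
t_r^{\perm}(n)\ge t_r^{\match}(n)\ge n^{\frac12+r^{-C}}.
\]
For all sufficiently large $r$ one may take $C=209$.
\end{theorem}

Together with the upper bound in Theorem \ref{old}, this says that both functions are of the form
\[
n^{\frac12+r^{-\Theta(1)}}.
\]
Theorem \ref{main} does not determine the exact exponent, and it improves Theorem \ref{old} only when $r$ exceeds an absolute constant. We have not tried to optimize $C$.

Here is the idea of the proof. Draw the permutation in a grid with about $\sqrt n$ columns and rows. Twins much longer than $\sqrt n$ must use a typical column many times, so we need $r$ columns that order many of their points in the same way. Making the columns agree on one more binary decision doubles the length of the common pattern, but it may cost half of the columns, and then nothing is gained.

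We therefore ask, at one scale after another, whether the points of each column can be arranged in ascending pairs \emph{without favoring any column or any row}. This is a linear program. If it often has no good solution, then its dual gives a class of columns that descend together, along runs long enough to pay for the size of the class. In this case we find twins whose corresponding points lie in common rows. Otherwise, the pattern can be doubled at no cost. We do so in the columns and then in the rows, and align the $r$ copies by random shifts.

Several ingredients have been used before. Twins were obtained from matchings between the columns and rows of a grid in \cite{DGRvar,BR}. Random shifts were applied to twins in words in \cite{BZ}, and increment arguments over scales appear in \cite{APP,GHL}. Taking conditionally independent copies is a form of dependent random choice \cite{FS}, and our way of planting a tuple in a random alignment follows the size-biasing method of \cite{LPP}.

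Section \ref{tuples} turns a random $r$-tuple of points into twins. Section \ref{explore} describes the process that produces such tuples. The two cases are treated in Subsections \ref{common} and \ref{shifted}, and Theorem \ref{main} is deduced in Subsection \ref{deduce}.

\subsection{Arrays}

We view a permutation as a set of points $p=(x(p),y(p))$ in the plane, no two of which share a coordinate. Twins lying in rectangles whose projections on each axis are pairwise disjoint can be united into longer twins. An \emph{array of order $k$} is such a set $A\subset[0,k)^2$ in which a point is determined by its \emph{column} $X(p)=\lfloor x(p)\rfloor$ and its \emph{row} $Y(p)=\lfloor y(p)\rfloor$.

Since $t_r^{\match}(n)$ is non-increasing in $r$, it suffices to prove the last sentence of Theorem \ref{main}. So, from now on $r$ is larger than a suitable absolute constant, and all other sizes are large in terms of $r$. The constants in $O(\cdot)$ are from now on absolute, and logarithms are binary. We set
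\begin{gather*}
\eta=r^{-2},\quad \eps=r^{-7},\quad \rho=r^{-18},\quad \lambda=r^{-25},\quad \beta=r^{-48},\quad \sigma=r^{-50},\\
\zeta=2^{-r},\qquad q=2^{r^{101}},\qquad Q=q^3.
\end{gather*}

\subsection{Entropy}

All probability spaces are finite, and outcomes of probability zero are ignored. We write $H$, $I$, and $D$ for entropy, mutual information, and Kullback--Leibler divergence, $h$ for the binary entropy function, and $\unif$ for a uniform distribution. Two distributions are \emph{$\theta$-close} if their total variation distance $\|\mu-\mu'\|$ is at most $\theta$. We use the chain rules and Pinsker's inequality $\|\mu-\mu'\|\le\sqrt{D(\mu\|\mu')}$ (see \cite{CT}). For random variables $\xi$ and $\cG$, the symbol $\Pr(\xi\mid\cG)$ denotes the conditional probability of the observed value of $\xi$ given the observed value of $\cG$. Thus it is a random variable itself.

\begin{lemma}\label{basic}
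\begin{enumerate}
\item[(a)] If $\xi$ takes at most $K$ values and $H(\xi\mid\cG)\ge\log K-d$, then for every $x>0$ we have $\Pr(\xi\mid\cG)\le2^x/K$, except with probability $(d+1)/x$.
\item[(b)] For any distributions $\mu,\mu'$ we have $\mu\{\mu<\theta\mu'\}\le\theta$ and $\mu\{\mu>\frac43\mu'\}\le4\|\mu-\mu'\|$.
\item[(c)] If $(\xi,\cG)$ and $(\xi',\cG')$ are $\theta$-close and $\xi'$ takes at most $\ell$ values, where $\ell\ge2$, then $H(\xi\mid\cG)\ge H(\xi'\mid\cG')-3\sqrt\theta\log\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the variable $\log(K\Pr(\xi\mid\cG))$ has mean at most $d$, and its negative part has mean at most $1$. Apply Markov's inequality to its positive part. Part (b) is immediate. For (c), couple the two pairs optimally and let $\chi$ indicate that they differ. Then
\[
H(\xi\mid\cG)\ge H(\xi\mid\cG,\chi)\ge H(\xi'\mid\cG',\chi)-\theta\log\ell\ge H(\xi'\mid\cG')-H(\chi)-\theta\log\ell,
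\]
and $H(\chi)\le2\sqrt\theta$.
\end{proof}

The next lemma says that a planted coordinate which cannot be located cannot be detected either.

\begin{lemma}\label{hide}
Let $\xi=(\xi_1,\dots,\xi_n)$ be a random vector and $J$ a random index such that, given $J$ and $\xi_J$, the other coordinates are independent and uniform. Let $\tau\le1/2$. If $\Pr(J\mid\xi)\le\tau$ except with probability $\theta$, then $\xi$ is $(\theta+3\tau^{1/4})$-close to uniform.
\end{lemma}

\begin{proof}
Put $f_j(x)=\Pr(J=j,\xi_j=x)/\unif(x)$. The density of $\xi$ with respect to the uniform distribution is $f=\sum_jf_j(\xi_j)$, and $\Pr(J\mid\xi)=f_J/f$. If $f_J>\sqrt\tau$ and $f_J/f\le\tau$, then $f-f_J\ge1/(2\sqrt\tau)$. As $\E(f-f_J)\le1$, we get $\Pr(f_J>\sqrt\tau)\le\theta+2\sqrt\tau$.

Let $f'$ be the sum of those terms of $f$ that do not exceed $\sqrt\tau$. Under the uniform distribution, $f'$ has mean at least $1-\theta-2\sqrt\tau$ and variance at most $\sqrt\tau$. The distance in question is the uniform mean of $(1-f)_+\le(1-f')_+$, and the lemma follows.
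\end{proof}

\section{From random tuples to twins}\label{tuples}

Let $A$ be an array. A \emph{tuple} is an element $\mathbf p=(p^1,\dots,p^r)$ of $A^r$, and it is \emph{proper} if its points are distinct. We write $\mathbf p<_x\tilde{\mathbf p}$ if $x(p^j)<x(\tilde p^j)$ for all $j$, and define $<_y$ similarly. If $T$ proper tuples form a chain in both orders, then each of them shares points with at most $r(r-1)$ others. So at least $T/r^2$ of them are pairwise disjoint, and these form $r$-twins.

Let $\bP$ be a random tuple. Revealing some random variables one after another produces a rooted tree whose nodes are events. Call a node \emph{sorted} if its children can be listed so that each value of $\bP$ on an earlier child precedes, in $<_x$, each value of $\bP$ on a later child. The tree is an \emph{$x$-tree} if its root is sorted. The children of the root are then called \emph{strips}. The \emph{weight} of a leaf is the product of the probabilities $\Pr(\text{child}\mid\text{parent})$ along the path to it, taken over the sorted parents only. We define \emph{$y$-trees} in the same way.

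Small weights give long chains in one of the two orders. The following lemma gives a long chain in both.

\begin{lemma}\label{combine}
Consider an $x$-tree and a $y$-tree for $\bP$, with at most $L$ leaves each. Let $E$ be an event of probability at least $\theta$ on which $\bP$ is proper and both leaves have weight at most $1/T$. Suppose that
\[
\Pr(E\cap B_0\cap C_0)\le\frac{\theta^2T}{16L^2}
\]
for all strips $B_0$ and $C_0$ of the two trees. Then $A$ contains $r$-twins of length at least $\theta T/(8r^2)$.
\end{lemma}

\begin{proof}
Remove from $E$ all leaves of probability less than $\theta/(4L)$. The remaining event $E'$ has probability at least $\theta/2$, and we consider only the leaves that meet it.

Prune each tree at random, starting from the root. At a sorted node keep all children, and at any other node keep one child, chosen according to the conditional probabilities. All choices are independent. A leaf $B$ survives with probability equal to $\Pr(B)$ divided by its weight. By further independent deletions we make this probability exactly $T\Pr(B)$. Leaves in different strips survive independently. Also, the last common ancestor of two surviving leaves is sorted.

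Form a bipartite graph on the surviving leaves $B$ of the $x$-tree and $C$ of the $y$-tree, with an edge of mass
\[
\omega(B,C)=\frac{\Pr(E'\cap B\cap C)}{T\Pr(B)\Pr(C)}
\]
whenever this number is positive. The expected total mass is $T\Pr(E')$. Let $\omega(B)$ and $\omega(C)$ denote the total mass at a vertex, and condition on the survival of $B$ and $C$. The leaves in the strip of $C$ contribute at most $1$ to $\omega(B)$, by the assumption on strips. The other leaves contribute at most $\sum_{C'}\Pr(B\cap C')/\Pr(B)\le1$ in expectation. By symmetry, $\omega(B)+\omega(C)$ has conditional mean at most $4$.

The numbers $\omega(B,C)/(\omega(B)+\omega(C))$ form a fractional matching. By Jensen's inequality, its expected size is at least $T\Pr(E')/4$. So, for some outcome, the graph has a matching of size at least $\theta T/8$. For each edge $BC$ of this matching take a value of $\bP$ on $E'\cap B\cap C$. These tuples are proper and form a chain in both orders.
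\end{proof}

\section{Exploring the columns}\label{explore}

In this section and in Subsection \ref{common}, $N$ is large, $\beta N$ is an integer, and $m\ge Q^{r^4N}$ is a power of $Q$. We are given an array $A$ of order $m$ and a distribution $\nu$ on $A$ with
\begin{equation}\label{spread}
\nu(p)\le2^{\beta N}/m^2\qquad\text{for all }p\in A.
\end{equation}
Write the rows with $\log_Qm$ digits in base $Q$, and let $u_a(p)$ be the $a$th most significant digit of $Y(p)$.

\subsection{The process}

We reveal the first $N$ digits of a random point, now and then moving the point within its column. The process follows a random \emph{schedule} $\Sigma$. It assigns to each step $a\in[N]$ a \emph{distance} $\delta_a$, uniform in $[\zeta Q]$, and a kind: the step is a \emph{split} with probability $\sigma$, a \emph{probe} with probability $\rho$, and \emph{idle} otherwise. All these choices are independent.

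Before step $a$ we have a current point $P_a$, a \emph{public record} $Z_a$, and a \emph{private record} $V_a$. Initially $P_1$ has distribution $\nu$, and $V_1=X(P_1)$. The public record $Z_a$ lists $\delta_1,\dots,\delta_a$, the kinds of the earlier steps, and whatever those steps have appended to it.

To prepare step $a$, condition on $Z_a=z$, and write $\delta=\delta_a$ and $V=V_a$. Let $\nu_v$ be the distribution of $P_a$ given $V=v$, and let $\nu_v[u]$ be the probability under $\nu_v$ that the $a$th digit is $u$. The following objects depend on $z$.

\medskip\noindent\textbf{Pairs.}
Given $V=v$, couple two points $\Pi_0,\Pi_1$, each with distribution $\nu_v$, as follows. For every $u<Q-\delta$ such that $\min\{\nu_v[u],\nu_v[u+\delta]\}\ge1/(2Q)$, with probability equal to this minimum let $\Pi_0$ and $\Pi_1$ be independent samples of $\nu_v$ conditioned on the digits $u$ and $u+\delta$, respectively. In this case the pair is \emph{matched}. The remaining mass is coupled arbitrarily.

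The \emph{slab} of a point $p$ is the number $\lfloor\zeta^{-5}\nu_v\{p':x(p')<x(p)\}\rfloor$. A matched pair with $x(\Pi_0)<x(\Pi_1)$ is an \emph{ascent} if its points have different slabs, and a \emph{tie} otherwise.

\medskip\noindent\textbf{The linear program.}
Let $\val(z)$ be the maximum of $\E(w\mathbf 1_{\rm ascent})$ over all random variables $w$ with
\begin{equation}\label{primal}
0\le w\le\zeta^{-4},\qquad \E(w\mid V)=1,\qquad \E(w\mid Y(\Pi_b))\le1+\zeta\quad(b=0,1).
\end{equation}
The program is feasible, as $w=1$ shows. Fix an optimal $w$. By duality, there are a real function $f$ on private records, non-negative functions $g_0,g_1$ on rows, and a random variable $\chi\ge0$ such that
\begin{gather}
\Phi:=f(V)+g_0(Y(\Pi_0))+g_1(Y(\Pi_1))+\chi\ge\mathbf 1_{\rm ascent},\label{dual1}\\
\E\Phi+\zeta\,\E\big(g_0(Y(\Pi_0))+g_1(Y(\Pi_1))\big)+(\zeta^{-4}-1)\E\chi=\val(z).\label{dual2}
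\end{gather}
We say that $z$ is \emph{blocked} if $\val(z)<1-\eta$.

\medskip\noindent\textbf{Cells and cores.}
Let $\bar g_b$ be $\min\{g_b,\zeta^{-4}\}$, rounded down to a multiple of $\zeta$. The \emph{type} of a point in row $y$ is $(\bar g_0(y),\bar g_1(y))$. There are at most $2^{11r}$ types. The \emph{cell} of a point consists of its $a$th digit and its type, and $c_a$ denotes the cell of $P_a$.

Condition $\nu_v$ on a cell $c$ of positive probability. Let $x_-$ be the least number such that $x(p)\le x_-$ with probability at least $\zeta$, and let $x_+$ be the largest number such that $x(p)\ge x_+$ with probability at least $\zeta$. The interval $[x_-,x_+]$ is the \emph{core} of $(v,c)$. It contains $x(p)$ except with probability $2\zeta$.

\medskip\noindent\textbf{The step.}
We now look at the kind of step $a$.
\begin{itemize}
\item In an idle step, $P_{a+1}=P_a$, and the digit $u_a(P_a)$ is appended to the public record.
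\item In a probe, $P_{a+1}=P_a$, and the cell $c_a$ is appended to the public record. The private record receives a \emph{label} saying whether $x(P_a)$ lies in the core of $(V,c_a)$.
\item In a split, we forget $P_a$ and draw a pair from its distribution given $V$, reweighted by $w$. The split \emph{succeeds} if this pair is an ascent. The private record receives a label, which is the slab of $\Pi_0$ in case of success and a failure sign otherwise. Then we toss a fair bit $b$, called the \emph{role}, and put $P_{a+1}=\Pi_b$. The role and the digit $u_a(P_{a+1})$ are appended to the public record.
\end{itemize}

Let $P=P_{N+1}$ be the final point, $X$ and $Y$ its column and row, and $\bb$ the sequence of roles.

\begin{lemma}\label{process}
Fix a schedule with $s$ splits.
\begin{enumerate}
\item[(a)] For every $a$, the point $P$ is a possible value of $P_a$ given $(Z_a,V_a)$. Thus everything recorded about the current point remains true of $P$, and $Z_{N+1}$ is a function of $Y$ and $\bb$.
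\item[(b)] We have $X=X(P_1)$, and $\bb$ is uniform and independent of $X$.
\item[(c)] For all $y$ and $p$,
\[
\Pr(Y=y\mid\bb)\le(1+\zeta)^s\,\nu\{p':Y(p')=y\}\quad\text{and}\quad\Pr(P=p\mid\bb)\le\zeta^{-4s}\nu(p).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The point moves only at splits, and then within the support of $\nu_v$. This gives (a) and (b). By \eqref{primal}, given the public record and the new role, a split multiplies the probability of a row by at most $1+\zeta$, and that of a point by at most $\zeta^{-4}$. Summing over the public records with given earlier roles, we get (c) by induction.
\end{proof}

Call a schedule \emph{good} if $\sigma N/2\le s\le2\sigma N$ and there are at most $2\rho N$ probes. The schedule is good with probability $1-o(1)$ as $N\to\infty$. For a good schedule,
\begin{equation}\label{atom}
\Pr(P=p\mid\bb)\le2^{\beta N}\nu(p)\le2^{2\beta N}/m^2,
\end{equation}
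and the roles, types, and labels together take at most $2^N$ values. Moreover, the labels have entropy at most $12r\sigma N+2\rho Nh(2\zeta)\le\beta N$. The last bound also holds on average over all schedules.

\subsection{Regular records}

Given $Z_a=z$, an \emph{ideal cell} is obtained by choosing a digit uniformly, and then choosing a type from its conditional distribution given that digit. (If the digit has probability zero, any fixed type will do.) We say that $z$ is \emph{regular} if, conditionally on $Z_a=z$,
\begin{itemize}
\item the pair $(V_a,c_a)$ is $\eps$-close to $V_a$ together with an independent ideal cell, and
\item a tie has probability at most $\zeta^3$, before reweighting.
\end{itemize}

\begin{lemma}\label{regular}
We have $\sum_{a=1}^N\Pr(Z_a\text{ is not regular})\le\eta N$.
\end{lemma}

\begin{proof}
By \eqref{spread} and Lemma \ref{process}(c),
\[
H(X,Y\mid\bb,\Sigma)\ge2\log m-\beta N-4r\sigma N\ge2\log m-2\beta N.
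\]
Given $\Sigma$, the recorded types have entropy at most $11r\rho N$. So, given $\bb$, $\Sigma$, and the types, the entropy of $Y$ is at least $\log m-12r\rho N$. These data and the first $a-1$ digits determine $Z_a$. The kind of step $a$ is independent of $(P_a,Z_a,V_a)$, and $u_a(P)=u_a(P_a)$ unless the step is a split. Hence the chain rule gives
\[
(1-\sigma)\sum_a\big(\log Q-H(u_a(P_a)\mid Z_a)\big)\le12r\rho N.
\]
Similarly, since a probe records $c_a$, and $V_{N+1}$ consists of $X$ and the labels,
\[
\rho\sum_aI(c_a;V_a\mid Z_a)\le I(Z_{N+1};V_{N+1}\mid\Sigma)\le I(Y,\bb;X\mid\Sigma)+\beta N\le3\beta N.
\]
The divergence between the two distributions in the first condition of regularity is $I(c_a;V_a\mid z)+\log Q-H(u_a(P_a)\mid z)$. Its average over $a$ and $z$ is therefore at most $14r^{-17}$. By the inequalities of Pinsker and Markov, the first condition fails with average probability at most $14r^{-3}$.

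For the second condition, note that $\nu_v$ and the slabs do not depend on $\delta_a$. Given $v$, two points $p,p'$ form a matched pair for at most one value of $\delta_a$, and then with probability at most $2Q\nu_v(p)\nu_v(p')$. For each $p'$, the points to its left in the same slab have total mass at most $\zeta^5$. So, on average over $\delta_a$, a tie has probability at most $2\zeta^4$, and the second condition fails with probability at most $2\zeta$.
\end{proof}

\subsection{Blocked records}

Given $Z_a=z$, an \emph{ideal pair} $(c,c')$ consists of cells with digits $u$ and $u+\delta\pmod Q$, where $u$ is uniform and the two types are drawn independently, as for an ideal cell. A private record $v$ \emph{descends} on $(c,c')$ if the cores of $(v,c)$ and $(v,c')$ are both defined and the second lies entirely to the left of the first.

The next lemma is the purpose of the linear program. It provides a class of measure $\gamma$ whose members all descend, apart from a proportion of pairs \emph{smaller} than $\gamma$.

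\begin{lemma}\label{class}
Let $z$ be regular and blocked, and condition on $Z_a=z$. There is a set $\cC$ of private records, with $\gamma:=\Pr(V_a\in\cC)\ge\eta/2$, that has the following property. Suppose that each of $V^1,\dots,V^r$ is distributed as $V_a$ conditioned on $\cC$, and that $(c,c')$ is an ideal pair independent of $(V^1,\dots,V^r)$. Then
\[
\Pr\big(\text{some $V^j$ does not descend on }(c,c')\big)\le\gamma-\eta/3.
\]
\end{lemma}

\begin{proof}
Put $V=V_a$, $F=f(V)+3\zeta$, and $G=\bar g_0(Y(\Pi_0))+\bar g_1(Y(\Pi_1))$. Note that $G$ depends only on the cells of the pair. All three terms in \eqref{dual2} are non-negative, and so each is less than $1-\eta$. Thus, by \eqref{dual1} and Markov's inequality,
\[
\E(F+G)_+\le1-\eta+3\zeta\qquad\text{and}\qquad\Pr(F+G<\mathbf 1_{\rm ascent})\le3\zeta^3.
\]
Suppose that the pair is matched, and condition on $V$ and the two cells. The points $\Pi_0,\Pi_1$ are then independent and distinct. If $V$ does not descend on their cells, they form an ascent or a tie with probability at least $\zeta^2$. Consequently,
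\[
\Pr(\text{the pair is matched, $F+G<1$, and $V$ does not descend})\le\zeta^{-2}(3\zeta^3+\zeta^3)=4\zeta.
\]

Next we pass to ideal pairs. Given $v$, the probability of a matched pair with first digit $u<Q-\delta$ differs from $1/Q$ by at most
\[
2\big|\nu_v[u]-1/Q\big|+2\big|\nu_v[u+\delta]-1/Q\big|.
\]
By regularity and $\delta\le\zeta Q$, the pair is therefore matched with probability $1-O(\eps)$, and its first digit is $O(\eps)$-close to being uniform and independent of $V$. Again by regularity, drawing each of the two types without regard to $V$ changes the distribution by $O(\eps)$. So we may replace the two cells by an ideal pair independent of $V$. Now $F$ and $G$ are independent, and
\begin{gather}
\Pr(F+G<0)=O(\eps),\qquad\E\min\{(F+G)_+,2\}\le1-\eta+O(\eps),\label{ideal1}\\
\Pr(F+G<1\text{ and $V$ does not descend})=O(\eps).\label{ideal2}
\end{gather}

Choose $\theta=O(\sqrt\eps)$ with $\theta^2>\Pr(F+G<0)$, and let $F_*$ be the least number with $\Pr(F\le F_*)\ge\theta$. By independence, $\Pr(G<-F_*)<\theta$. After subtracting $F_*$ from $F$ and adding it to $G$, we may assume that each of $F,G$ is negative with probability less than $\theta$. Then, by \eqref{ideal1},
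\[
\int_0^1\big(\Pr(F\ge\xi)+\Pr(G\ge1-\xi)\big)\,d\xi\le1-\eta+O(\eps)+2\theta\le1-\eta/2.
\]
Fix $\xi$ for which the integrand is at most $1-\eta/2$, and let $\cC$ be the set of records with $F<\xi$. We get $\Pr(G\ge1-\xi)\le\gamma-\eta/2$, and in particular $\gamma\ge\eta/2$. By \eqref{ideal2}, the probability that $G<1-\xi$ and some $V^j$ does not descend is $O(r\eps/\gamma)\le\eta/6$.
\end{proof}

\section{Twins}

\subsection{In common rows}\label{common}

We keep the setting of Section \ref{explore}, and show that frequent failures of splits force long twins.

\begin{proposition}\label{dichotomy}
Either $A$ contains $r$-twins of length $m2^{\beta N}$, or the expected number of failed splits, under the random schedule, is at most $3\eta\sigma N$.
\end{proposition}

\begin{proof}
A split at a record that is not blocked fails with probability at most $\eta$. So, by Lemma \ref{regular}, we may assume that
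\[
\sum_a\Pr(Z_a\text{ is regular and blocked})\ge\eta N.
\]
Call step $a$, and its record $Z_a$, \emph{active} if the step is a probe and $Z_a$ is regular and blocked. Fix a good schedule for which the expected number $n_*$ of active steps is at least $\eta\rho N/2$. For an active record $z$, let $\cC_z$ and $\gamma_z$ be given by Lemma \ref{class}. Averages over active records $z$, at all steps $a$, are taken with the weights $\Pr(Z_a=z)/n_*$. Write $Z=Z_{N+1}$. We split the rest of the proof into four parts.

\medskip\noindent\textbf{The tuple.}
After running the process, form a random set $S$ of active steps. An active step $a$ with $Z_a=z$ is included, independently, with probability $\lambda/\gamma_z$ if $V_a\in\cC_z$, and is not included otherwise. Thus $\Pr(a\in S\mid Z_a=z)=\lambda$.

Let $\pi_Z$ be the distribution that includes each active step independently with probability $\lambda$. Let $d$ be the divergence from $\pi_Z$ of the distribution of $S$ given the whole run, and put $t=\lceil d+8\beta N\rceil$. Clearly, $1\le t\le N$. Given $Z_a=z$, an active step contributes to $d$, in expectation,
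\[
h(\lambda)-\gamma_zh(\lambda/\gamma_z)\le\lambda\log(1/\gamma_z)+2\lambda^2/\gamma_z.
\]
Hence, if $\Gamma$ denotes the average of $\log(1/\gamma_z)$, then
\begin{equation}\label{cost}
\E t\le\lambda n_*(\Gamma+4\lambda/\eta)+9\beta N.
\end{equation}

Cut the points of every row, in their vertical order, into at most $2^{4\beta N}$ \emph{bands} of at most $m2^{-4\beta N}$ points each. Let $G=\lfloor X/2^t\rfloor$, and let $W$ consist of $Z$, $S$, $t$, $G$, and the band of $P$. Take $r$ copies of the run that are conditionally independent given $W$. We mark them by superscripts, and let $\bP$ be the tuple of their final points.

We claim that $\bP$ is proper with probability $1-o(1)$. By Chebyshev's inequality, the event $E_1$ that $\Pr(S\mid\text{the run})\le2^{t-7\beta N}\pi_Z(S)$ has probability $1-o(1)$. By \eqref{atom}, for every value $\omega$ of $W$,
\[
\max_p\Pr(E_1,\,P=p,\,W=\omega)\le2^{-s}m^{-2}2^{t-5\beta N}\pi_Z(S).
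\]
The roles and the band determine $Z$, and they take at most $2^sm2^{4\beta N}$ values. For each $t$ there are $m2^{-t}$ values of $G$. So the sum of these maxima over $\omega$ is at most $N2^{-\beta N}$. This sum bounds the probability that $P^1=P^2$ while $E_1$ holds for the first copy, which proves the claim.

\medskip\noindent\textbf{The copies do not predict the next cell.}
Put $O_a=(t,G,V_a^1,\dots,V_a^r)$. For an active record $z$, condition on $Z_a=z$ and $a\in S$. Let $\theta(z)$ be the distance between $(O_a,c_a)$ and $O_a$ together with an independent ideal cell. We show that
\begin{equation}\label{predict}
\text{the average of $\theta(z)$ is }O(r^{-5}).
\end{equation}

Let $r'=r^8$, and take copies $0,1,\dots,r'$, conditionally independent given $W$. Let $O^*$ consist of $t$, $G$, and their final private records. Given $t$ and $X^0$, each other column takes at most $2^t$ values. Also $I(Z;X)\le2\beta N$, by \eqref{atom}. Therefore,
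\[
I(Z;O^*)\le2\beta N+\log N+r'\E t+(r'+1)\beta N=O(r'\lambda\rho N\log r)\le r^{-14}n_*.
\]
By the chain rule, Pinsker's inequality, and regularity, the pair $(O^*,c_a)$, given $Z_a=z$, is $\theta^*(z)$-close to $O^*$ together with an independent ideal cell, where $\theta^*(z)$ has average at most $2r^{-7}$.

We cannot simply condition on $a\in S$, as this event is too rare. Instead we simulate it. Fix $z$, and let $W^-$ be $W$ with $S$ replaced by $S\setminus\{a\}$. Given the run and $W^-$, the probability that $a\in S$ is $\lambda\mathbf 1_{V_a\in\cC_z}/\gamma_z$. This has two consequences.

First, if the $r'+1$ copies are drawn independently given $W^-$, rather than given $W$, then their joint distribution changes by $O(r'\lambda/\eta)$. We draw them in this way.

Second, conditioning on $a\in S$ has the same effect on the run and on $W^-$ as conditioning on $V_a\in\cC_z$. So let us condition on $V_a^0\in\cC_z$, an event of probability $\gamma_z$, and retain the first $r$ copies $j\ge1$ with $V_a^j\in\cC_z$. With an unlimited supply of copies, this would reproduce exactly the distribution of $(O_a,c_a)$ given $a\in S$. By exchangeability, the conditional probability that $r'$ copies do not suffice is at most $r/(r'\gamma_z)$.

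The conditioning and the selection look only at $O^*$, and the conditioning increases distances by a factor of at most $2/\gamma_z$. Thus
\[
\theta(z)=O\big((\theta^*(z)+r'\lambda/\eta+r/r')/\eta\big),
\]
and \eqref{predict} follows.

\medskip\noindent\textbf{Descending runs.}
Let $\ell=12r^2$. At each active step $a$ we hide the cell $c_a$ in a list $c^{(1)},\dots,c^{(\ell)}$. Choose $i_a\in[\ell]$ uniformly and put $c^{(i_a)}=c_a$. For $i\ne i_a$, the digit of $c^{(i)}$ is that of $c_a$ plus $(i-i_a)\delta_a\pmod Q$, and its type is drawn independently, as for an ideal cell.

Cut $[\ell]$ between $i$ and $i+1$ whenever some $V_a^j$ does not descend on $(c^{(i)},c^{(i+1)})$. Let $K_a$ be the resulting interval that contains $i_a$. There is one exception: if the label of some copy at step $a$ says that its point is outside the core, we put $K_a=\emptyset$.

Now reveal $t$, then $G$, then the $r$ columns, and then go through the steps $a=1,\dots,N$. At an active step reveal first the list, then $K_a$, and then $i_a$. At every step, finish by revealing $Z_{a+1}$ and $V_{a+1}^1,\dots,V_{a+1}^r$. If $K_a\ne\emptyset$, then the node at which $i_a$ is revealed is sorted. Indeed, by Lemma \ref{process}(a), each $x(P^j)$ lies in the core of $(V_a^j,c^{(i_a)})$, and these cores move to the left as $i_a$ runs through $K_a$.

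Let $2^{-\iota}$ be the product of the conditional probabilities of $i_a$ at these nodes. Put $i_a'=i_a$ if $K_a\ne\emptyset$, and $i_a'=0$ otherwise. The earlier lists and indices are generated from $Z_a$ by independent choices, and conditioning does not increase entropy. Hence
\[
\E\iota\ge\sum_{a}\ \sum_{z\text{ active}}\lambda\Pr(Z_a=z)\,H\big(i_a'\mid O_a,\text{ the list},\,K_a,\ Z_a=z,\ a\in S\big).
\]

To estimate a term, suppose for a moment that $c_a$ is an ideal cell independent of $O_a$, and ignore the exception. Then $i_a$ is uniform given $O_a$ and the list, and any two consecutive cells of the list form an ideal pair. By Lemma \ref{class}, the expected number of intervals is at most $1+\ell(\gamma_z-\eta/3)=\ell(\gamma_z-\eta/4)$. By Jensen's inequality, the entropy in question is then at least
\[
\log\ell-\log\big(\ell(\gamma_z-\eta/4)\big)\ge\log(1/\gamma_z)+\eta/4.
\]
The true distribution is $(\theta(z)+2r\zeta)$-close to this one. By Lemma \ref{basic}(c) and \eqref{predict},
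\[
\E\iota\ge\lambda n_*\big(\Gamma+\eta/4-O(r^{-5/2}\log r)\big).
\]
Comparing with \eqref{cost}, we conclude that
\[
\E(\iota-t)\ge\lambda\eta n_*/5-9\beta N\ge r^{-47}N/10-9\beta N\ge10\beta N.
\]

\medskip\noindent\textbf{The twins.}
Since $\E2^\iota\le\ell^N$, we have $\E(\iota-N\log\ell)_+\le2$. Hence $\iota-t\ge5\beta N$ with probability at least $4\beta/\log\ell$. So there is a value $t_0$ such that the event
\[
E=\{t=t_0,\ \iota\ge t_0+5\beta N,\ \bP\text{ is proper}\}
\]
has probability at least $N^{-2}$. Condition on $t=t_0$.

The tree described above is now an $x$-tree, whose strips are the values of $G$. By \eqref{spread} and Lemma \ref{process}(b), each strip has probability at most $N^22^{t_0+\beta N}/m$. So on $E$ the leaf has weight at most $N^22^{-4\beta N}/m$. For the $y$-tree we reveal only the band. By \eqref{atom}, its leaves have weight at most $N^22^{-2\beta N}/m$.

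Each tree has at most $mQ^{r^3N}\le m^{1.1}$ leaves. By \eqref{atom}, two strips intersect with probability at most $N^22^{t_0+2\beta N}/m^2\le m^{-1.9}$. Lemma \ref{combine}, with $\theta=N^{-2}$ and $T=m2^{2\beta N}/N^2$, gives $r$-twins of length at least $m2^{2\beta N}/(8r^2N^4)\ge m2^{\beta N}$.
\end{proof}

\subsection{In shifted rows and columns}\label{shifted}

We now make use of successful splits. Let $\kappa$ be a large integer and set
\[
N_1=r^{53}\kappa,\qquad N_2=r^{49}N_1,\qquad k=Q^{4r^4N_2}.
\]
Thus $\log k=12r^{207}\kappa$. Call an integer \emph{padded} if all its digits in base $q$ are at most $q-3$.

\begin{theorem}\label{arrays}
Let $A$ be an array of order $k$ with at least $k^22^{-\kappa}$ points, all lying in padded rows and columns. Then $A$ contains $r$-twins of length $k$.
\end{theorem}

\begin{proof}
Let $m=k^{3/4}$ and $m'=m/Q^{N_1}$. Cut $[0,k)$ into \emph{belts} of length $m$. This divides $[0,k)^2$ into \emph{squares} of side $m$, which we divide further into \emph{subsquares} of side $m'$. A square is \emph{rich} if it contains $r$-twins of length $m2^{\beta N_1}$, and a subsquare is rich if it contains $r$-twins of length $m'2^{\beta N_2}$.

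If a quarter of the points lie in rich squares, then at least a $2^{-\kappa-2}$ fraction of all squares are rich. The same is then true on one of the $k/m$ cyclic diagonals, and the twins on this diagonal have total length at least $k2^{\beta N_1-\kappa-2}\ge k$. The same argument applies to subsquares. So we may assume that at least half of the points remain after all rich squares and subsquares are emptied. We also empty the squares that are left with fewer than $m^22^{-\kappa-2}$ points. At least $k^22^{-\kappa-2}$ points remain.

\medskip\noindent\textbf{Two rounds.}
In the first round, choose a square with probability proportional to its number of points. Run in it the process of Section \ref{explore}, with $N=N_1$ and $\nu$ uniform. By Proposition \ref{dichotomy} and averaging, there is a good schedule, the same for all squares, with $s_1$ splits of which at most $8\eta s_1$ fail in expectation. Fix this schedule. Note that $s_1\ge r^3\kappa/2$.

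The \emph{summary} $\Xi$ of the first round consists of the subsquare containing the final point, the roles, the types, and the labels. Together with the column, it determines all the records. Discard the outcome if more than $s_1/(10r)$ splits fail, or if its summary has probability less than $2^{-2N_1}(m'/k)^2$. This happens with probability at most $80/r+2^{-N_1}$.

By \eqref{atom}, given a summary that was not discarded, each point has probability at most $2^{3N_1}/m'^2\le2^{\beta N_2}/m'^2$. In the second round we start from this conditional distribution and run the process in the subsquare, with $N=N_2$ and \emph{with the two axes exchanged}. As before, we fix one good schedule for all summaries, with $s_2\ge s_1$ splits of which at most $8\eta s_2$ fail in expectation. We discard the outcome if more than $s_2/(10r)$ splits fail.

From now on we condition on not discarding, an event of probability at least $1/2$. Let $P$, $X$, and $Y$ refer to the final point of the second round. By Lemma \ref{process}(a), the pair $(P,\Xi)$ is a possible outcome of the first round. By the records of the first round we now mean those determined by $\Xi$ and the new column $X$.

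Let $W$ consist of the square and of the sequence $\bb$ of the roles in both rounds. It ranges over a set of size $M=(k/m)^22^{s_1+s_2}$. Apply Lemma \ref{process}(b,c) to each round, and note that $(1+\zeta)^{N_2}\le2^{\kappa/2}$. We get
\begin{equation}\label{single}
\Pr(X,W)\le\frac{2^{2\kappa}}{mM},\qquad\Pr(Y,W)\le\frac{2^{2\kappa}}{mM},\qquad\Pr(X,Y,W)\le\frac{2^{N_2}}{m^2M}.
\end{equation}

Consider the $i$th split of either round. Say that it is step $a$ and has role $b_i$. Let $F_i$ consist of $Z_a$, $V_{a+1}$, and the square (in the first round) or the summary (in the second round). If the split succeeds, let $\hat u_i=u_a(P)-b_i\delta_a$, which is the digit of $\Pi_0$. Otherwise $\hat u_i$ is blank. Then $F_{i+1}$ determines $F_i$, $\hat u_i$, and $b_i$.

Call a distribution of $W$ and the sequence $(F_i,\hat u_i)_i$ \emph{fair} if each $b_i$ is uniform and independent of $F_i$, $\hat u_i$, and the rest of $W$. For each round, the actual distribution is at most $2^{2\kappa}$ times a fair one. For the second round, use the distribution before the last discarding. For the first round, use the distribution of $(X,\Xi)$ produced by that round, with independent second-round roles, and apply Lemma \ref{process}(c) to the second round.

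\medskip\noindent\textbf{The tuple.}
Take $r$ copies of this experiment, conditionally independent given $W$. Bold letters $\bP,\bX,\bY,\bF_i,\hat{\mathbf u}_i$ denote the resulting $r$-tuples. If one distribution of a pair $(\xi,W)$ is at most $2^d$ times another, then, by the chain rule, the divergence between the corresponding distributions of $(\xi^1,\dots,\xi^r,W)$ is at most $rd$. There are $km^{r-1}$ tuples of columns in a common belt. So \eqref{single} gives
\begin{gather}
H(\bX),\,H(\bY)\ge\log(km^{r-1})-2r\kappa,\label{marginal}\\
H(\bX,\bY\mid\bb)\ge2\log(km^{r-1})-rN_2.\label{joint}
\end{gather}
In the same way, the comparison with a fair distribution gives, for each round,
\begin{equation}\label{fair}
\sum_i\big(1-H(b_i\mid\bF_i,\hat{\mathbf u}_i)\big)\le2r\kappa.
\end{equation}

\medskip\noindent\textbf{Alignments.}
Next we embed $\bY$ in a random chain of tuples of rows. Let $a_1<\dots<a_s$ be the splits of the first round, where $s=s_1$, and put $n_i=m/Q^{a_i}$. For $i\in[s]$, cut $[0,k)$ into \emph{$i$-segments} of length $q^2n_i$. The $0$-segments are the belts.

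For a tuple of rows $(y^1,\dots,y^r)$ in a common belt, we approximate the differences $y^j-y^1$, $j=2,\dots,r$, by vectors $\be_0,\dots,\be_{s+1}$. Their coordinates are
\[
e_0^j=0,\qquad e_i^j=qn_i\left\lfloor\frac{\lfloor y^j/n_i\rfloor-\lfloor y^1/n_i\rfloor}{q}\right\rfloor\quad(i\in[s]),\qquad e_{s+1}^j=y^j-y^1.
\]
For $i\in[s]$ we have
\begin{equation}\label{approx}
-n_i<y^j-y^1-e_i^j<qn_i.
\end{equation}
Hence $e_{i+1}^j-e_i^j$ is a multiple of $qn_{i+1}$ in $[-n_i,qn_i]$, where $qn_{s+1}:=1$. Also, $e_1^j-e_0^j$ is a multiple of $qn_1$ in $[-m,m]$.

A \emph{row alignment} $\psi$ assigns to every $i$-segment, $0\le i\le s$, a vector whose coordinates satisfy these restrictions on $\be_{i+1}-\be_i$. A tuple of rows \emph{fits} $\psi$ if, for every $i$, the $i$-segment containing $y^1$ is assigned $\be_{i+1}-\be_i$. Each tuple fits the same fraction of all alignments, and this fraction is at least
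\begin{equation}\label{fraction}
\big(3m(1+2/q)^s\big)^{1-r}\ge m^{1-r}2^{-\kappa}.
\end{equation}

The tuples of padded rows that fit $\psi$ form a chain. Indeed, such a tuple is determined by its first entry, so consider two of them with $y^1<\tilde y^1$. If these entries lie in different belts, or in the same $s$-segment, then clearly $y^j<\tilde y^j$ for all $j$. Otherwise take the least $i$ for which they lie in different $i$-segments. The two tuples share $\be_i$, while $\tilde y^1-y^1>2qn_i$ because $y^1$ is padded. So $y^j<\tilde y^j$ by \eqref{approx}.

\emph{Column alignments} are defined in the same way from the splits of the second round, with $s=s_2$ and $n_i=m'/Q^{a_i}$.

Given the $r$ copies, choose independently and uniformly a column alignment $\phi$ fitted by $\bX$ and a row alignment $\psi$ fitted by $\bY$. By \eqref{fraction}, they carry at most $2\log m^{r-1}+2\kappa$ bits of information about the copies. Together with $X^1$ and $Y^1$ they determine $\bX$ and $\bY$. Hence, by \eqref{joint},
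\begin{equation}\label{budget}
H(X^1,Y^1\mid\phi,\psi,\bb)\ge2\log k-2rN_2\quad\text{and}\quad H(Y^1\mid\bX,\psi,\bb)\ge\log k-2rN_2.
\end{equation}

Given $(\phi,\psi)$, reveal $\bX$, and then the variables $\bF_1,b_1,\dots,\bF_s,b_s$ of the first round. This is an $x$-tree, since the possible values of $\bX$ form a chain. Say that the $i$th split is \emph{useful} if it succeeds in all $r$ copies. This event is determined by $\bF_i$, and at least $0.9s$ splits are useful. At a useful split, the node at which $b_i$ is revealed is sorted. Indeed, each $P^j$ lies in the slab named by its label if $b_i=0$, and in a later slab if $b_i=1$.

In the same way, $\bY$ and the second round give a $y$-tree. The next two parts bound the weights in the $x$-tree. They apply to the $y$-tree as well, with the axes exchanged. We use throughout that, given $\bX$, the alignment $\phi$ is independent of everything else.

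\medskip\noindent\textbf{The strips are light.}
Let $J$ be the belt containing $Y^1$. By \eqref{budget}, we have $H(J\mid\bX,\psi)\ge\log(k/m)-2rN_2$. As $\log(k/m)\ge r^4N_2$, Lemma \ref{basic}(a) shows that $\Pr(J\mid\bX,\psi)\le(k/m)^{-1/2}$, except with probability $O(1/r)$. Apply Lemma \ref{hide}, conditionally on $\bX$, to the restrictions of $\psi$ to the belts. It shows that $(\bX,\psi)$ is $O(1/r)$-close to $\bX$ together with an independent uniform alignment.

By Lemma \ref{basic}(a,b), \eqref{marginal}, and \eqref{fraction}, with probability $1-O(1/r)$ we therefore have
\begin{align*}
\Pr(\psi\mid\bX)&\le2\unif(\psi),&\Pr(\phi,\psi)&\ge\unif(\phi)\unif(\psi)/r,\\
\Pr(\bX)&\le2^{r^2\kappa}/(km^{r-1}),&\Pr(\phi\mid\bX)&\le m^{r-1}2^\kappa\unif(\phi).
\end{align*}
By Bayes' formula, these inequalities imply
\begin{equation}\label{strip}
\Pr(\bX\mid\phi,\psi)\le2r\,2^{r^2\kappa+\kappa}/k\le2^{s_1/10}/k.
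\end{equation}

\medskip\noindent\textbf{The alignment does not reveal the roles.}
Put $\cG_i=(\bF_i,\be_i,b_i)$, where $\be_i$ is computed from $\bY$. The variable $\bF_i$ determines the numbers $\lfloor Y^j/(Qn_i)\rfloor$. So it determines $\be_1,\dots,\be_{i-1}$, and it confines $Y^1$ to a union of $q$ consecutive $i$-segments. Let $J_i$ indicate which of them contains $Y^1$. This is one of the digits of $Y^1$ in base $q$.

Let $\Theta$ consist of $\bX$, $\psi$, $\bb$, the types and labels of all copies in both rounds, and the carries
\[
\left\lfloor\frac{Y^j}{Qn_i}\right\rfloor-\left\lfloor\frac{Y^1}{Qn_i}\right\rfloor-\left\lfloor\frac{e_i^j}{Qn_i}\right\rfloor\qquad(i\in[s],\ 2\le j\le r).
\]
Each carry takes $O(1)$ values, by \eqref{approx}. Thus \eqref{budget} gives $H(Y^1\mid\Theta)\ge\log k-O(rN_2)$. From $\Theta$ and the digits of $Y^1$ preceding $J_i$ we can read off $\be_i$, then the numbers $\lfloor Y^j/(Qn_i)\rfloor$, and so all of $\cG_i$. By the chain rule,
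\[
\frac1s\sum_i\big(\log q-H(J_i\mid\cG_i,\psi)\big)=O(rN_2/s)=O(r^{100}).
\]
Recall that $\log q=r^{101}$. By Lemma \ref{basic}(a), we have $\Pr(J_i\mid\cG_i,\psi)\le q^{-1/2}$, except with a probability whose average over $i$ is $O(1/r)$.

Condition on $\cG_i$. For each of the $q$ possible $i$-segments, collect into one piece the vectors that $\psi$ assigns to it and to the segments inside it. Every vector outside these pieces is either determined by $(\bF_i,\be_i)$ or is uniform and independent of everything else. Apply Lemma \ref{hide} to the $q$ pieces. Up to an error in total variation with average $O(1/r)$, it lets us generate $\psi$ from $(\bF_i,\be_i)$ alone, without looking at $b_i$.

At a useful split, $\be_i$ is a function of $(\bF_i,\hat{\mathbf u}_i)$. This is because the role adds the same amount $b_i\delta_{a_i}$ to all the numbers $\lfloor Y^j/n_i\rfloor$. Moreover, by \eqref{fair} and Pinsker's inequality, $b_i$ is uniform and independent of $(\bF_i,\hat{\mathbf u}_i)$ up to an error with average at most $\sqrt{2r\kappa/s}\le2/r$.

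So, on the event that the $i$th split is useful, $b_i$ is uniform and independent of $(\bF_i,\psi)$ up to an error with average $O(1/r)$. By Lemma \ref{basic}(b), the expected number of useful splits with $\Pr(b_i\mid\bF_i,\phi,\psi)>2/3$ is $O(s/r)$. Hence, with probability $1-O(1/r)$, this conditional probability is at most $2/3$ for at least $s/2$ useful splits. Together with \eqref{strip}, this bounds the weight of the leaf by
\begin{equation}\label{weight}
2^{s_1/10}(2/3)^{s/2}/k\le2^{-s_1/10}/k.
\end{equation}

\medskip\noindent\textbf{The twins.}
Let $E$ be the event that both leaves satisfy \eqref{weight}, that $\Pr(X^1,Y^1\mid\phi,\psi)\le k^{-1.9}$, and that $\bP$ is proper. The second condition fails with probability $O(1/r)$, by \eqref{budget} and Lemma \ref{basic}(a). So does the third, since $\Pr(\bX)\le2^{r^2\kappa}/(km^{r-1})$ with probability $1-O(1/r)$, and at most an $r^2/m$ fraction of the tuples of columns have a repeated entry. Fix $(\phi,\psi)$ for which $E$ has conditional probability at least $1/2$.

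A leaf of either tree is determined by its strip, one belt, and at most $(2Q)^{N_1+N_2}$ choices for each copy. So each tree has at most $k^{1.3}$ leaves. The intersection of $E$ with two strips has probability at most $k^{-1.9}$. Lemma \ref{combine}, with $\theta=1/2$ and $T=k2^{s_1/10}$, gives $r$-twins of length at least $k2^{s_1/10}/(16r^2)\ge k$.
\end{proof}

\subsection{In permutations and matchings}\label{deduce}

\begin{proof}[Proof of Theorem \ref{main}]
We treat the two structures in turn.

\medskip\noindent\textbf{Permutations.}
Let $\kappa$ be the largest even integer for which $n':=k^22^{-\kappa/2}\le n$, where $k$ is as in Subsection \ref{shifted}. The ratio $n/n'$ is bounded in terms of $r$. The number of padded integers in $[0,k)$ is
\[
k'=k(1-2/q)^{\log_qk}\ge k2^{-\kappa/100}.
\]
Keep $n'$ points of the permutation. Draw a $k'\times k'$ grid in which every column and every row has at most $2n'/k'$ of them. Call a box of the grid \emph{full} if it has at least $r$ points.

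Suppose first that half of the points lie in full boxes. Take a maximal family of full boxes with no two in a common row or column. Its rows and columns cover all full boxes, so it has at least $k'/8$ members. Choosing $r$ points in each of them, we get $r$-twins of length at least $k'/8$.

Otherwise at least $n'/(2r)\ge k^22^{-\kappa}$ boxes are non-empty. Keep one point in each, and stretch both axes so that the columns and rows of the grid become the padded columns and rows of an array of order $k$. Theorem \ref{arrays} gives $r$-twins of length $k$.

In both cases the length is at least $k'/8\ge2^{\kappa/5}\sqrt n$. Since $\log n\le25r^{207}\kappa$, we conclude that
\begin{equation}\label{perm}
t_r^{\perm}(n)\ge n^{\alpha},\qquad\text{where }\alpha=\tfrac12+r^{-208},
\end{equation}
for all $n$ exceeding some $n_1=n_1(r)$.

\medskip\noindent\textbf{Matchings.}
We use a crude form of the halving argument from \cite{DGRmatch}. Consider an ordered matching on $\{0,\dots,2n-1\}$, and assign each edge to the shortest dyadic interval containing it. At least $n/\log(4n)$ edges are assigned to intervals of the same length. These intervals are disjoint, so twins found in them can be united. The edges assigned to one interval join its two halves, and so they encode a permutation.

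Suppose that at least half of these edges belong to intervals with more than $n_1$ edges. Then \eqref{perm} and the subadditivity of $x^\alpha$ give $r$-twins of length at least $(n/(2\log(4n)))^\alpha$. Otherwise at least $n/(2n_1\log(4n))$ intervals are occupied. One edge from each of them gives a sub-matching in which every edge ends before the next one begins, and any $r$ disjoint parts of it of equal size are twins.

In both cases the length is at least $n^{1/2+r^{-209}}$ for large $n$.
\end{proof}

\section{Final remarks}

The exponent $209$ can be lowered by a more careful choice of the parameters. However, each of the nested random selections in Section \ref{explore} and Subsection \ref{common} costs a power of $r$, and we do not see how to bring the method down to $C=1$. Still, we expect the upper bound in Theorem \ref{old} to give the right order of the gain.

\begin{conjecture}
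There is an absolute constant $c>0$ such that $t_r^{\match}(n)\ge n^{1/2+c/r}$ for every $r\ge2$ and all large $n$.
\end{conjecture}

The same exponential gap occurs for words. By the lemma of Bukh and Zhou \cite{BZ}, a long word of length $n$ over $k$ letters contains $r$ disjoint identical subsequences of length of order $nk^{-1+1/R}$, while in a random word the order is $nk^{-1+1/r}$. Our proof does not carry over, because the shifts of rows in Subsection \ref{shifted} would change the letters.

\begin{problem}
Is there a constant $C$ such that, for every $r\ge2$, $k\ge k_0(r)$, and $n\ge n_0(k,r)$, every word of length $n$ over $k$ letters contains $r$ disjoint identical subsequences of length $nk^{-1+r^{-C}}$?
\end{problem}

Finally, Dudek, Grytczuk, and Ruci\'nski \cite{DGRmatch} also asked about twins in arbitrary ordered graphs. It would be interesting to know whether Theorem \ref{main} holds for all ordered graphs with $n$ edges.

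\end{document}
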